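\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{df}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\newcommand{\A}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\WP}{\mathbb{P}}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\tr}{\mathrm{Tr}}

\title[Quantum weighted projective spaces with arbitrary weights]{K-homology and classification of quantum weighted projective spaces with arbitrary weights}
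\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every weight vector $(\ell_0,\ldots,\ell_n)$ we construct a basis of the K-homology of the quantum weighted projective space. It consists of explicit $1$-summable Fredholm modules, and every class is represented by spectral triples of any prescribed metric dimension. The pairing with line bundles is given by a Riemann--Roch formula, and the K-theory is generated by idempotents with polynomial entries. We also determine which quantum lens spaces are principal circle bundles over these spaces, and solve two isomorphism problems. The sequence of integers $\ell_k/\gcd(\ell_0,\ldots,\ell_k)$ is a complete invariant of the $C^*$-algebra, while the coordinate algebra determines the deformation parameter and, up to a common factor, the weights.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

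\section{Introduction}

Let $\ell=(\ell_0,\ldots,\ell_n)$ be a vector of positive integers and let $0<q<1$. Assign the degree $\ell_i$ to the generator $z_i$ of the quantum sphere $S^{2n+1}_q$. The elements of degree zero form the coordinate algebra $\A(\WP_q(\ell))$ of the quantum weighted projective space of \cite{BF12}. Its topology turns out to be governed by the integers
\begin{equation}\label{eq:nu}
g_k:=\gcd(\ell_0,\ldots,\ell_k)\;,\qquad \nu_k:=\ell_k/g_k\;,\qquad N:=\nu_0+\ldots+\nu_n\;.
\end{equation}

D'Andrea and Landi \cite{DL15} studied the weights $\ell_i=\prod_{j\neq i}p_j$, with $p_0,\ldots,p_n$ pairwise coprime. They constructed $1+\sum_{k=1}^np_0\cdots p_{k-1}$ Fredholm modules and proved them linearly independent in K-homology. The weights $(1,\ldots,1,m)$ were treated in \cite{BF15}. Brzezi\'nski and Szyma\'nski \cite{BS18} computed the K-groups for $n=1$, and for all $n$ when each $\ell_j$ with $j\geq1$ is coprime to an earlier weight. Arici \cite{Ar16} noted that the counts in \cite{DL15} and \cite{BS18} agree for $(1,m,\ldots,m)$, and raised the problem of finding explicit K-theory and K-homology classes for more general weights.

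Here we put no condition on the weights. The earlier constructions of Fredholm modules rely on a list of generators of $\A(\WP_q(\ell))$. We avoid this by making all estimates on the sphere, where the generators are known, and restricting to a fixed degree afterwards.

After the preliminaries of \S\ref{sec:alg}, we show in \S\ref{sec:irr} that there are exactly $N$ irreducible representations and that the $C^*$-algebra $C(\WP_q(\ell))$ is universal, a point left open in \cite[\S9]{DL15}. The Fredholm modules are built in \S\ref{sec:fred}. In \S\ref{sec:st} they are lifted to spectral triples of any metric dimension, including $0^+$, as hoped for in \cite[Rem.~6.4]{DL15}.

In \S\ref{sec:bundle} we prove that the lens space $L_q(p;\ell)$ is a principal circle bundle over $\WP_q(\ell)$ if and only if $\ell_0$ divides $p$, and we pair all the associated line bundles with all the Fredholm modules. The main theorem is in \S\ref{sec:K} (Theorem~\ref{thm:main}): $N$ of our Fredholm modules form a \emph{basis} of K-homology, and the K-theory is generated by polynomial idempotents.

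Section~\ref{sec:class} gives quantum counterparts of the classification of weighted projective spaces in \cite{BFNR13}. The sequence $(\nu_1,\ldots,\nu_n)$ classifies the $C^*$-algebras, up to isomorphism as well as Morita equivalence. The coordinate algebras are classified by $q$ and the ratios $\ell_i/\ell_j$. Examples are in \S\ref{sec:ex}.

Reimann and Zegers \cite{RZ26} cite work of Kettner and Satheesan on graph models for these spaces, which we have not seen. A graph model would also yield the spectrum and the ordered $K_0$-group, so there may be an overlap with those parts of this paper.

\smallskip
\noindent\textit{General notations.}
We write $\N=\{0,1,\ldots\}$, and $a\doteq b$ if $a$ is a non-zero scalar multiple of $b$. Components of vectors are labelled from $0$, and $e_i$ are the unit vectors. For an integer vector $m$ with at most $n+1$ components,
$$
\ell\cdot m:=\sum\nolimits_i\ell_im_i\;,\qquad \|m\|:=\sum\nolimits_i|m_i|\;,\qquad \sigma_i(m):=m_0+\ldots+m_{i-1}\;.
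$$
Throughout, $n\geq1$ and $L:=\max_i\ell_i$.

\section{Quantum weighted projective and lens spaces}\label{sec:alg}

The $*$-algebra $A=\A(S^{2n+1}_q)$ of \cite{VS91} has generators $z_0,\ldots,z_n$. With $X_i:=\sum_{j\geq i}z_jz_j^*$ and $X_{n+1}:=0$, the relations used in \cite{DL15} read
\begin{equation}\label{eq:rel}
z_jz_i=qz_iz_j\;\;(i<j),\quad z_i^*z_j=qz_jz_i^*\;\;(i\neq j),\quad z_i^*z_i=X_i-q^2X_{i+1},\quad X_0=1.
\end{equation}
Write $z_i^{-1}$ for $z_i^*$, and $z^m:=z_0^{m_0}\cdots z_n^{m_n}$ for $m\in\Z^{n+1}$. For $c\in\N$ put
$$
u_{i,c}:=\prod_{j=0}^{c-1}(X_i-q^{-2j}X_{i+1})\;,\qquad
u_{i,-c}:=\prod_{j=1}^{c}(X_i-q^{2j}X_{i+1})\;,\qquad
u_m:=\prod_{i=0}^nu_{i,m_i}\;.
$$
Let $\CC$ be the unital subalgebra generated by $X_1,\ldots,X_n$.

\begin{lemma}\label{le:alg}
One has
\begin{equation}\label{eq:comm}
X_iz^m=q^{2\sigma_i(m)}z^mX_i\;,\qquad z^m(z^m)^*\doteq z^mz^{-m}\doteq u_m\;.
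\end{equation}
The algebra $\CC$ is a polynomial ring in $n$ variables, and $A=\bigoplus_m\CC z^m$ is a $\Z^{n+1}$-graded domain.
\end{lemma}

\begin{proof}
By \eqref{eq:rel}, $z_kz_k^*z_j$ equals $q^2z_jz_kz_k^*$ for $k>j$ and $z_jz_kz_k^*$ for $k<j$. Since $X_i=1-\sum_{k<i}z_kz_k^*$, the first formula follows, and $\CC$ is commutative. Induction on $|c|$ gives $z_i^cz_i^{-c}=u_{i,c}$. Letters with different indices commute up to scalars, which gives the second formula and shows that $\CC z^m$ is the component of multidegree $m$.

In the representation $\pi_n$ of \eqref{eq:pik} below, the joint eigenvalues of $X_1,\ldots,X_n$ are Zariski dense in $\C^n$. So these elements are algebraically independent. By \eqref{eq:comm}, $aa^*$ is then a non-zero polynomial whenever $a$ is a product of elements $fz^m$ with $0\neq f\in\CC$. Hence homogeneous elements are not zero divisors. Since $\Z^{n+1}$ can be ordered, $A$ is a domain.
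\end{proof}

For $s\in\Z$ let $A_s:=\bigoplus_{\ell\cdot m=s}\CC z^m$, and let $\Lambda:=\{m\in\Z^{n+1}:\ell\cdot m=0\}$. The coordinate algebras of the weighted projective space and of the lens space are
$$
B=\A(\WP_q(\ell)):=A_0\;,\qquad \A(L_q(p;\ell)):=\bigoplus\nolimits_{s\in p\Z}A_s\quad(p\geq1).
$$
Their closures in the universal $C^*$-algebra $C(S^{2n+1}_q)$ are denoted by $\bar B=C(\WP_q(\ell))$ and $C(L_q(p;\ell))$.

We shall repeatedly use the fact that a submonoid of a finite group is a subgroup, in the following form:
\begin{equation}\label{eq:monoid}
\N c_1+\ldots+\N c_j+\Z c=\gcd(c_1,\ldots,c_j,c)\,\Z\qquad(c_i,c\in\Z,\;c\neq0).
\end{equation}

\section{Irreducible representations}\label{sec:irr}

For $0\leq k\leq n$, a representation $\pi_k$ of $A$ on $\ell^2(\N^k\times\Z)$ is given by (cf.~\cite{HL04})
\begin{equation}\label{eq:pik}
\pi_k(z_i)\ket{m}=
\begin{cases}
q^{\sigma_i(m)}\sqrt{1-q^{2m_i+2}}\,\ket{m+e_i} & i<k,\\
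q^{\sigma_k(m)}\,\ket{m+e_k} & i=k,\\
0 & i>k.
\end{cases}
\end{equation}
If $m=(\alpha,m_k)$ with $\alpha\in\N^k$, then $\ket m$ is a joint eigenvector of $X_1,\ldots,X_n$ with eigenvalue
$$
\lambda(\alpha):=\big(q^{2\sigma_1(\alpha)},\ldots,q^{2\sigma_k(\alpha)},0,\ldots,0\big)\;.
$$
The vectors with $\ell\cdot m=r$ span a $B$-invariant subspace. By \eqref{eq:monoid} it is non-zero exactly when $g_k\mid r$. Up to equivalence, the resulting representation $\pi_{k,r}$ of $B$ depends only on $r$ modulo $\ell_k$. We therefore introduce the set with $N$ elements
$$
\Pi:=\big\{(k,r):0\leq k\leq n,\;\; r\in g_k\Z,\;\;0\leq r<\ell_k\big\}\;,
$$
and call $k$ the \emph{level} of $(k,r)$. The \emph{label} of $\alpha\in\N^k$ is $[\alpha]:=(k,\ell\cdot\alpha\bmod\ell_k)\in\Pi$. In $\pi_x$, $x\in\Pi$, the joint eigenvalues are the $\lambda(\alpha)$ with $[\alpha]=x$, each with multiplicity one.

\begin{thm}\label{thm:irr}
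The representations $\pi_x$, $x\in\Pi$, are irreducible and pairwise inequivalent. Every unital $*$-representation of $B$ by bounded operators is a direct sum of copies of them. In particular, $\bar B$ is the enveloping $C^*$-algebra of $B$.
\end{thm}

\begin{proof}
An operator commuting with $\pi_x(B)$ is diagonal. It is scalar because $z^{m'-m}$ maps $\ket m$ to a non-zero multiple of $\ket{m'}$. Different $\pi_x$ have different eigenvalues.

Now take any representation, and a point $\lambda$ in the joint spectrum of $X_1,\ldots,X_n$. Set $\lambda_0=1$ and $\lambda_{n+1}=0$. Suppose that $v\in\Lambda$ and $u_{-v}(\lambda)\neq0$. Apply $z^v$ to a sequence of approximate unit eigenvectors for $\lambda$. By \eqref{eq:comm} the images have norms bounded away from zero, and they show that $(q^{2\sigma_i(v)}\lambda_i)_i$ is in the joint spectrum too.

Let $k$ be the last index with $\lambda_k\neq0$. For $i<k$ and $c\geq1$ take $v=c(\ell_ie_k-\ell_ke_i)$. Since $q^{-2c\ell_k}\lambda_k$ is unbounded in $c$, we must have $u_{-v}(\lambda)=0$ for large $c$. But $u_{-v}(\lambda)=u_{i,c\ell_k}(\lambda)\lambda_k^{c\ell_i}$, so $\lambda_{i+1}=q^{2\alpha_i}\lambda_i$ for some $\alpha_i\in\N$. Thus $\lambda=\lambda(\alpha)$. The joint spectrum is countable, so the Hilbert space is spanned by joint eigenvectors.

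Let $\xi$ be a unit eigenvector for $\lambda(\alpha)$, $\alpha\in\N^k$, and let $0\neq v\in\Lambda$. If $v_j\neq0$ for some $j>k$, then $u_{-v}(\lambda(\alpha))=0$ and $z^v\xi=0$. Otherwise the first non-zero component $v_i$ has $i<k$. Then $z^v$ changes the eigenvalue of $X_{i+1}$, and $z^v\xi\perp\xi$. So the vector state of $\xi$ is
\begin{equation}\label{eq:state}
\omega_\alpha:\;\sum\nolimits_{v\in\Lambda}f_vz^v\longmapsto f_0(\lambda(\alpha))\qquad(f_v\in\CC).
\end{equation}
It depends only on $\alpha$, hence $\xi$ generates a copy of $\pi_{[\alpha]}$. Zorn's lemma gives the decomposition. Finally, each $\pi_x$ extends to $\bar B$, since $\pi_k$ extends to $C(S^{2n+1}_q)$.
\end{proof}

\section{Fredholm modules}\label{sec:fred}

The alternating sums of representations below adapt the construction of \cite{DL10,DL15}. The new ingredient is the choice of index sets, which makes the construction compatible with the grading of $A$.

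\begin{df}
Fix $0\leq h\leq n$. For $0\leq k\leq h+1$ let
$$
W_k:=\{m\in\Z^{h+1}:m_i\geq0\text{ for }i<k,\;\;m_i<0\text{ for }i\geq k\}\;,\qquad W:=\bigsqcup\nolimits_kW_k\;.
$$
For $k\leq h$ one has $W_k\cup W_{k+1}=\N^k\times\Z\times\Z_{<0}^{\,h-k}$. Let $\rho_k$ be $\pi_k\otimes1$ on $\ell^2(W_k\cup W_{k+1})$ and zero on its complement in $\ell^2(W)$. Set
$$
\rho_+:=\sum_{h-k\text{ even}}\rho_k\;,\qquad \rho_-:=\sum_{h-k\text{ odd}}\rho_k\;,\qquad\delta:=\rho_+-\rho_-\;.
$$
For $r\in\Z$, let $\HH_r\subset\ell^2(W)$ be the closed span of the $\ket m$ with $\ell\cdot m=r$.
\end{df}

The terms in each sum have orthogonal supports, so $\rho_\pm$ are $*$-homomorphisms defined on $A$. Moreover $\rho_\pm(A_s)\HH_r\subset\HH_{r+s}$. Only finitely many $m\in W_0\cup W_{h+1}$ satisfy $\ell\cdot m=r$, so $\rho_\pm$ are unital on $\HH_r$ up to a finite-dimensional subspace.

\begin{lemma}\label{le:decay}
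Let $r\in\Z$ and let $a$ be a word in the $z_i,z_i^*$. On $\HH_r$, the operator $\delta(a)$ is a weighted shift whose coefficient at $\ket m$ is $O(q^{\|m\|/(L+1)})$.
\end{lemma}

\begin{proof}
Let $a=z_i$. It is enough to consider $m\in W_k$ with $1\leq k\leq h$, where $\delta(z_i)\ket m=\pm(\rho_k-\rho_{k-1})(z_i)\ket m$. This vanishes unless $i=k$ or $i=k-1$. In these two cases the coefficient has modulus
$$
q^{\sigma_k(m)}\qquad\text{and}\qquad q^{\sigma_{k-1}(m)}\big(1-\sqrt{1-q^{2m_{k-1}+2}}\,\big)\leq q^{\sigma_k(m)}
$$
respectively. From $\ell\cdot m=r$ we get
$$
\sum\nolimits_{j\geq k}|m_j|\leq\sum\nolimits_{j<k}\ell_jm_j-r\leq L\sigma_k(m)+|r|\;,
$$
so $\|m\|\leq(L+1)\sigma_k(m)+|r|$. This proves the claim for $z_i$, and taking adjoints proves it for $z_i^*$. For longer words use $\delta(ab)=\delta(a)\rho_+(b)+\rho_-(a)\delta(b)$. For the empty word, $\delta(1)$ has finite rank on $\HH_r$.
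\end{proof}

Let $F$ be the flip and $\gamma$ the grading on $\HH_r\oplus\HH_r$. By the lemma,
$$
\FF_{h,r}:=\big(\HH_r\oplus\HH_r,\;\rho_+\oplus\rho_-,\;F,\;\gamma\big)
$$
is a $1$-summable even Fredholm module over $B$. It defines a class in $K^0(\bar B)$. Its pairing with an idempotent $E$ over $\bar B$, if $\delta(E)$ is of trace class on $\HH_r$, is $\sum_i\tau_{h,r}(E_{ii})$, where
$$
\tau_{h,r}(a):=\tr_{\HH_r}\delta(a)\;.
$$

For $k\leq h$, and with $m=(m_k,\ldots,m_h)$, define
$$
\chi_{k,h}(r):=\#\Big\{m\geq0:\sum_{i=k}^h\ell_im_i=r\Big\}+(-1)^{h-k}\,\#\Big\{m<0:\sum_{i=k}^h\ell_im_i=r\Big\}\;,
$$
the inequalities being meant componentwise. Put $\chi_{k,h}:=0$ for $k>h$. Then $\chi_{h,h}$ is the characteristic function of $\ell_h\Z$, and shifting $m_k$ by one gives
\begin{equation}\label{eq:rec}
\chi_{k,h}(r)-\chi_{k,h}(r-\ell_k)=\chi_{k+1,h}(r)\;.
\end{equation}
The number $\chi_{0,h}(r)$ is the Euler characteristic of the sheaf $\A(r)$ on the classical space $\WP(\ell_0,\ldots,\ell_h)$ \cite[\S1.4]{Do82}.

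\begin{prop}\label{prop:trace}
One has $\tau_{h,r}(1)=\chi_{0,h}(r)$, and $\tau_{h,r}(ba)=\tau_{h,r+s}(ab)$ for all $a\in A_s$ and $b\in A_{-s}$.
\end{prop}

\begin{proof}
The sum defining $\delta(1)$ telescopes to $1_{W_{h+1}}+(-1)^h1_{W_0}$, which gives the first formula. By cyclicity, the trace of $\delta(ba)=\delta(b)\rho_+(a)+\rho_-(b)\delta(a)$ on $\HH_r$ equals the trace of $\rho_+(a)\delta(b)+\delta(a)\rho_-(b)=\delta(ab)$ on $\HH_{r+s}$.
\end{proof}

\section{Spectral triples}\label{sec:st}

Fix $1\leq h\leq n$ and $r\in g_h\Z$. For $1\leq j\leq h$ let $w_j(m):=\sum_{i<j}\ell_im_i$. If $\ell\cdot m=r$, then
\begin{equation}\label{eq:w}
|w_j(m)|\leq L\|m\|\;,\qquad\|m\|\leq2\sum\nolimits_j|w_j(m)|+|r|\;.
\end{equation}
Let $\epsilon:=1/(L^2+L)$. Choose $f:\N\to(0,\infty)$ tending to infinity, with $f(t)=O(q^{-\epsilon t})$, and define on $\HH_r\oplus\HH_r$
$$
|D|\ket m:=\sum_{j=1}^hf(|w_j(m)|)\,\ket m\;,\qquad D:=|D|F\;.
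$$

\begin{thm}\label{thm:st}
The datum $(B,\HH_r\oplus\HH_r,D,\gamma)$ is an even spectral triple representing $\FF_{h,r}$. For any real $d>0$, the choice $f(t)=(1+t)^{h/d}$ gives metric dimension $d$. For $f(t)=q^{-\epsilon t}$ the triple is $0^+$-summable.
\end{thm}

\begin{proof}
By \eqref{eq:w}, $D$ has compact resolvent, and its phase is $F$. With $\rho=\rho_+\oplus\rho_-$,
$$
[D,\rho(a)]=[|D|,\rho(a)]F+|D|[F,\rho(a)]\;.
$$
The eigenvalue of $|D|$ at $\ket m$ is $O(q^{-\|m\|/(L+1)})$, so the last term is bounded by Lemma~\ref{le:decay}.

As $|D|$ commutes with $\rho(\CC)$, it remains to bound $[|D|,\rho_k(z^v)]$ for $0\neq v\in\Lambda$. Let $J$ be the last index with $v_J\neq0$. We may assume $J\leq k$, for otherwise $\rho_k(z^v)=0$. The rightmost letter of $z^v$ is $z_J$ or $z_J^*$, so the coefficient of $\rho_k(z^v)$ at $\ket m$ is at most $q^{\sigma_J(m)}$ in modulus. For $j>J$ we have $w_j(m+v)=w_j(m)$, so these terms of $|D|$ do not contribute. For $j\leq J$, since $m_0,\ldots,m_{J-1}\geq0$, both $|w_j(m)|$ and $|w_j(m+v)|$ are at most $L\sigma_J(m)+L\|v\|$. The corresponding values of $f$ are $O(q^{-\sigma_J(m)})$. Hence the commutator is a bounded weighted shift.

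The number of $m\in W$ with $\ell\cdot m=r$ and $\|m\|\leq T$ grows like $T^h$. Indeed these points lie in an affine lattice of rank $h$, and $(m_0,\ldots,m_{h-1})$ can be any element of $\N^h$ satisfying a solvable congruence modulo $\ell_h$. For the first choice of $f$, the eigenvalues of $|D|$ are comparable to $(1+\|m\|)^{h/d}$ by \eqref{eq:w}. Thus $\tr|D|^{-s}<\infty$ exactly when $s>d$. For the second choice they grow exponentially in $\|m\|$, and the trace is finite for all $s>0$.
\end{proof}

\begin{rem}
In \cite[\S6]{DL15}, $|D|$ is a Lipschitz function of the sum of the labels, which gives dimensions $d\geq n$. To reach $d<h$ when $h\geq2$, it matters that $f$ is applied to each $w_j$ separately. Indeed $(z_0^*)^{\ell_1}z_1^{\ell_0}$ changes $w_1$, but its coefficients do not decay as $w_2\to\infty$.
\end{rem}

\section{Principal bundle structures}\label{sec:bundle}

The inclusion $B\subset\A(L_q(p;\ell))$ is a quantum principal circle bundle if and only if the grading is strong, that is, $1\in A_pA_{-p}$ and $1\in A_{-p}A_p$. Here products denote linear spans. This is known for $p=\ell_0\cdots\ell_n$, and for $\ell_0=1$ \cite{BF15}. As in \cite[Prop.~7.1]{DL15}, our tool is the Nullstellensatz.

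\begin{lemma}\label{le:null}
Let $0\leq k\leq n$ and $s\in g_k\Z$. Then $(X_0X_1\cdots X_k)^M\in A_sA_{-s}$ for all large $M$.
\end{lemma}

\begin{proof}
The ideal $\CC\cap A_sA_{-s}$ of $\CC$ contains all $u_m$ with $\ell\cdot m=s$. So it suffices to show that these have no common zero $\lambda\in\C^n$ with $\lambda_1\cdots\lambda_k\neq0$. Given such a $\lambda$, set $\lambda_0=1$ and $\lambda_{n+1}=0$, and let $j\geq k$ be the last index with $\lambda_j\neq0$. Then $u_{j,c}(\lambda)\neq0$ for all $c\in\Z$.

For $i\leq k$, $i\neq j$, the ratio $\lambda_{i+1}/\lambda_i$ cannot lie in both $\{1,q^2,q^4,\ldots\}$ and $\{q^{-2},q^{-4},\ldots\}$. Hence there is a sign $\varepsilon_i$ such that $u_{i,c}(\lambda)\neq0$ for all $c\in\varepsilon_i\N$. By \eqref{eq:monoid} we can solve $\ell\cdot m=s$ with $m_i\in\varepsilon_i\N$ for these $i$, with $m_j\in\Z$, and with all other components zero. Then $u_m(\lambda)\neq0$.
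\end{proof}

\begin{thm}\label{thm:bundle}
The inclusion $B\subset\A(L_q(p;\ell))$ is a quantum principal circle bundle if and only if $\ell_0\mid p$. For $s\in\ell_0\Z$ the right $B$-module $A_s$ is finitely generated and projective, and
$$
\inner{\FF_{h,r},[A_s]}=\chi_{0,h}(r+s)\;.
$$
More generally, $\inner{\FF_{h,r},[P\otimes_BA_s]}=\inner{\FF_{h,r+s},[P]}$ for every finitely generated projective right $B$-module $P$.
\end{thm}

\begin{proof}
If $\ell_0\mid p$, use Lemma~\ref{le:null} with $k=0$ and $s=\pm p$. If $\ell_0\nmid p$, the character $z_i\mapsto\delta_{i0}$ vanishes on $A_p$, so $1\notin A_pA_{-p}$.

For $s\in\ell_0\Z$ write $1=\sum_ia_ib_i$ with $a_i\in A_s$ and $b_i\in A_{-s}$. Let $P$ be the range of an idempotent matrix $E$. The map $y\mapsto(b_iy)_i$ identifies $P\otimes_BA_s$ with the range of the idempotent $(b_iEa_j)_{ij}$. By Proposition~\ref{prop:trace},
$$
\sum\nolimits_{i,\mu}\tau_{h,r}(b_iE_{\mu\mu}a_i)=\sum\nolimits_{i,\mu}\tau_{h,r+s}(E_{\mu\mu}a_ib_i)=\sum\nolimits_\mu\tau_{h,r+s}(E_{\mu\mu})\;.
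$$
The case $P=B$ gives the formula for $A_s$.
\end{proof}

Further idempotents come from a Koszul complex, through the usual construction of an index class from a parametrix.

\begin{prop}\label{prop:koszul}
Let $0\leq k\leq n$ and $s\in g_k\Z$. There is a class $\eta_{k,s}$ in the algebraic $K_0$-group of $B$ such that $\inner{\FF_{h,r},\eta_{k,s}}=\chi_{k,h}(r-s)$ for all $h$ and $r$.
\end{prop}

\begin{proof}
For $k=0$ take $[A_{-s}]$. Assume $k\geq1$.

Given finite lists of integers $\mathbf s=(s_\mu)$ and $\mathbf t=(t_\kappa)$, call \emph{morphism} $\mathbf s\to\mathbf t$ a matrix $T$ with $T_{\kappa\mu}\in A_{t_\kappa-s_\mu}$. For an endomorphism of $\mathbf s$ put $\tau(T):=\sum_\mu\tau_{h,r+s_\mu}(T_{\mu\mu})$. By Proposition~\ref{prop:trace}, $\tau(ST)=\tau(TS)$ whenever both products are defined. Let $\mathbf 0_j$ be the list of $j$ zeros, whose endomorphisms are the $j\times j$ matrices over $B$. Call a morphism \emph{small} if it factors through some $\mathbf 0_j$. Sums of small morphisms are small.

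Consider the list $\mathbf s$ with entries $s_\varepsilon:=-s-\ell\cdot\varepsilon\in g_k\Z$, indexed by $\varepsilon\in\{0,1\}^k$. Define scalar matrices $\theta_i$ ($i<k$) and $\Delta_i$ ($i\leq k$) by
$$
\theta_i\ket\varepsilon=\varepsilon_i(-q)^{\sigma_i(\varepsilon)}\ket{\varepsilon-e_i}\;,\qquad\Delta_i\ket\varepsilon=q^{2\sigma_i(\varepsilon)}\ket\varepsilon\;.
$$
Then $Z_i:=z_i\theta_i$, its adjoint, and $Y_i:=X_i\Delta_i$ are endomorphisms of $\mathbf s$, and $Y_0=1$. For $i<j$ one has
$$
\theta_j\theta_i=-q^{-1}\theta_i\theta_j\;,\qquad\theta_j\theta_i^*=-q\,\theta_i^*\theta_j\;,\qquad\Delta_j\theta_i=q^{-2}\theta_i\Delta_j\;,
$$
while $\theta_i^2=0$, and $\Delta_j$ commutes with $\theta_i$ for $i\geq j$. Together with \eqref{eq:rel} and \eqref{eq:comm}, this shows that each $Y_j$ commutes with all $Z_i$ and $Z_i^*$, and that
$$
Z_iZ_j+Z_jZ_i=0\;,\qquad Z_iZ_j^*+Z_j^*Z_i=\delta_{ij}(Y_i-Y_{i+1})\;.
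$$

By Lemma~\ref{le:null}, the diagonal matrix $Y:=(Y_1\cdots Y_k)^M$ is small for large $M$. As a polynomial in the $Y_i$, the element $1-Y$ vanishes at $(1,\ldots,1)$. Hence $1-Y=\sum_{i<k}f_i\,(Y_i-Y_{i+1})$ for some polynomials $f_i$ in $Y_1,\ldots,Y_k$. It follows that
$$
T:=\sum\nolimits_{i<k}(Z_i+f_iZ_i^*)\qquad\text{satisfies}\qquad T^2=1-Y\;.
$$

Split $\mathbf s=\mathbf s^+\oplus\mathbf s^-$ according to whether $\|\varepsilon\|$ is even or odd. Then $T$ has two blocks $T_\pm:\mathbf s^\pm\to\mathbf s^\mp$, and $Y$ has two blocks $Y_\pm$. Write $Y_+=\psi\phi$ with $\phi:\mathbf s^+\to\mathbf 0_j$, and let
$$
U:=\begin{pmatrix}T_+\\ \phi\end{pmatrix}:\mathbf s^+\to\mathbf s^-\oplus\mathbf 0_j\;,\qquad V:=(T_-\;\;\psi)\;.
$$
Since $VU=1$, the matrix $E':=1-UV$ is idempotent. It is small, because its upper left block is $Y_-$ and the other blocks have source or target $\mathbf 0_j$. Write $E'=\psi'\phi'$, factoring through a list of zeros. Then $E:=\phi'E'\psi'$ is an idempotent matrix over $B$, independent of $h$ and $r$, and
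$$
\tau(E)=\tau(E')=j\,\tau_{h,r}(1)+\tau(1_{\mathbf s^-})-\tau(1_{\mathbf s^+})\;.
$$
So $\eta_{k,s}:=j[1]-[E]$ pairs with $\FF_{h,r}$ to
$$
\sum\nolimits_\varepsilon(-1)^{\|\varepsilon\|}\chi_{0,h}(r-s-\ell\cdot\varepsilon)=\chi_{k,h}(r-s)\;,
$$
by $k$ applications of \eqref{eq:rec}.
\end{proof}

\section{On C*-algebras and K-homology}\label{sec:K}

By Theorem~\ref{thm:irr}, the spectrum of $X_i$ in $\bar B$ lies in $\{0\}\cup q^{2\N}$. Hence for $\alpha\in\N^k$ the spectral projection
$$
P(\alpha):=\prod\nolimits_{i=1}^k1_{\{q^{2\sigma_i(\alpha)}\}}(X_i)
$$
belongs to $\bar B$. These are the projections used in \cite[\S9]{DL15}. For each $x\in\Pi$ choose $\alpha$ with $[\alpha]=x$ and set $P_x:=P(\alpha)$. In particular $P_{(0,0)}=1$.

\begin{prop}\label{prop:AF}
The $C^*$-algebra $\bar B$ is AF, and the classes $[P_x]$, $x\in\Pi$, form a basis of $K_0(\bar B)$. Moreover,
\begin{equation}\label{eq:pair}
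\inner{\FF_{h,r},[P(\alpha)]}=\chi_{k,h}(r-\ell\cdot\alpha)\qquad\text{for all }\alpha\in\N^k.
\end{equation}
\end{prop}

\begin{proof}
Let $J_k$ be the closed ideal generated by $X_k$, so that $J_0=\bar B$ and $J_{n+1}=0$. The irreducible representations killing $J_k$ are those of level less than $k$. Hence $J_{k+1}\subset J_k$, and the irreducible representations of $J_k/J_{k+1}$ are the $\nu_k$ representations of level $k$. In these $X_k$ is compact. So $J_k/J_{k+1}$ is a direct sum of $\nu_k$ algebras of compact operators, one for each $x$ of level $k$. The projection $P(\alpha)$, $\alpha\in\N^k$, lies in $J_k$ and maps to a minimal projection of the summand $[\alpha]$. Extensions of AF algebras are AF \cite{Br82}, and the six-term sequences reduce to short exact sequences of $K_0$-groups. This proves the first statement.

Next, $\rho_j(P(\alpha))=0$ for $j<k$, which gives \eqref{eq:pair} for $h<k$. For $j\geq k$, the operator $\rho_j(P(\alpha))$ projects onto the span of those $\ket m$, $m\in W_j\cup W_{j+1}$, for which $m$ begins with $\alpha$. So for $h\geq k$, the operator $\delta(P(\alpha))$ is $1_{W_{h+1}}+(-1)^{h-k}1_{W_k}$ restricted to vectors beginning with $\alpha$. It has finite rank on $\HH_r$, and its trace there is $\chi_{k,h}(r-\ell\cdot\alpha)$.
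\end{proof}

\begin{thm}\label{thm:main}
Let $\ell$ be any weight vector, and let $N$ be as in \eqref{eq:nu}.
\begin{enumerate}
\item The classes of the Fredholm modules $\FF_{h,r}$, $(h,r)\in\Pi$, form a basis of the group $K^0(C(\WP_q(\ell)))\simeq\Z^N$. The odd K-theory and K-homology groups vanish.
\item Every class in $K^0(C(\WP_q(\ell)))$ is represented by a spectral triple over $\A(\WP_q(\ell))$ of any prescribed metric dimension $d>0$, and by a $0^+$-summable one.
\item The map $K_0(\A(\WP_q(\ell)))\to K_0(C(\WP_q(\ell)))\simeq\Z^N$ is surjective. It sends $\eta_{k,\ell\cdot\alpha}$ to $[P(\alpha)]$, for every $\alpha\in\N^k$.
\end{enumerate}
\end{thm}

\begin{proof}
As $\bar B$ is AF and $K_0(\bar B)$ is free, we have $K_1(\bar B)=0$, and the universal coefficient theorem \cite{RS87} gives $K^1(\bar B)=0$ and $K^0(\bar B)=\mathrm{Hom}(K_0(\bar B),\Z)$. By \eqref{eq:pair}, $\inner{\FF_y,[P_x]}$ vanishes if $y$ has lower level than $x$, and equals $\delta_{xy}$ if the levels agree. The pairing matrix is thus unitriangular, which proves (1).

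For (2), take direct sums of the triples of Theorem~\ref{thm:st}, of the finite-dimensional module $\FF_{0,0}$, and of their opposites. If necessary, add a triple and its opposite to make the dimension exactly $d$.

For (3), compare \eqref{eq:pair} with Proposition~\ref{prop:koszul} and use (1).
\end{proof}

We do not know whether the map in (3) is injective.

The group $K_0(\bar B)$ also has a description that makes the action of line bundles explicit. Let
$$
Q_k:=\prod_{i<k}(1-t^{\ell_i})\;,\qquad R_\ell:=\Z[t,t^{-1}]/(Q_{n+1})\;,\qquad M_\ell:=\sum_{k=0}^n\Z[t^{g_k},t^{-g_k}]\,Q_k\subset R_\ell\;.
$$

\begin{cor}\label{cor:lens}
There is an isomorphism $K_0(\bar B)\simeq M_\ell$ sending $\eta_{k,s}$ to $t^sQ_k$. Under it, tensoring with $A_s$, $s\in\ell_0\Z$, is multiplication by $t^{-s}$. If $\ell_0\mid p$, then $K_0$ and $K_1$ of $C(L_q(p;\ell))$ are the cokernel and the kernel of $1-t^p$ on $M_\ell$.
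\end{cor}

\begin{proof}
Let $t$ act on functions on $\Z$ by $(t\varphi)(r)=\varphi(r-1)$, and let $\chi:=\chi_{0,n}$. By \eqref{eq:rec}, $Q_k\chi=\chi_{k,n}$ and $Q_{n+1}\chi=0$. The ring $R_\ell$ has the basis $t^j$, $0\leq j<\|\ell\|$. Also $\chi(0)=1$, and $\chi(r)=0$ for $-\|\ell\|<r<0$. So $f\mapsto f\chi$ is injective on $R_\ell$.

By \eqref{eq:pair} there is therefore a unique homomorphism $\Phi:K_0(\bar B)\to R_\ell$ with $\inner{\FF_{n,r},\eta}=(\Phi(\eta)\chi)(r)$ for all $r$. It satisfies $\Phi(\eta_{k,s})=t^sQ_k$, so its image is $M_\ell$. The polynomials $t^rQ_k$, $0\leq r<\ell_k$, have distinct degrees and form a basis of $R_\ell$. Since $\Phi[P_{(k,r)}]\equiv t^rQ_k$ modulo $Q_{k+1}$, the map $\Phi$ is injective. The action of $A_s$ follows from Theorems~\ref{thm:bundle} and~\ref{thm:main}(3).

If $\ell_0\mid p$, the grading is strong, so $C(L_q(p;\ell))$ is the Pimsner algebra of the closure $\bar A_p$ over $\bar B$ \cite{AKL16}. Since $K_1(\bar B)=0$, Pimsner's sequence \cite{Pi97} identifies its $K_0$ and $K_1$ with the cokernel and the kernel of $1-[\bar A_p]$ on $K_0(\bar B)$.
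\end{proof}

\section{Isomorphism classes}\label{sec:class}

\subsection{The C*-algebras}
Define a partial order on $\Pi$ by
$$
(k,r)\leq(j,r')\quad\iff\quad k\leq j\;\text{ and }\;r\equiv r'\bmod\gcd(\ell_k,\ldots,\ell_j)\;.
$$
Its least element is $(0,0)$. Let $\alpha\in\N^k$, and let $y\in\Pi$ have level $j>k$. By \eqref{eq:monoid}, $\alpha$ extends to some $\beta\in\N^j$ with $[\beta]=y$ if and only if $[\alpha]<y$. In that case $\beta_k$ can be taken arbitrarily large, by adding multiples of $\ell_j$. In particular,
\begin{equation}\label{eq:supp}
\pi_y(P(\alpha))\neq0\quad\iff\quad[\alpha]\leq y\qquad(y\in\Pi).
\end{equation}

\begin{lemma}\label{le:spec}
One has $x\leq y$ if and only if $\ker\pi_y\subset\ker\pi_x$ in $\bar B$.
\end{lemma}

\begin{proof}
If the inclusion holds, then $\pi_y(P_x)\neq0$, so $x\leq y$. Conversely, let $x=[\alpha]<y$ with $\alpha\in\N^k$, and choose extensions $\beta$ of $\alpha$ with $[\beta]=y$ and $\beta_k\to\infty$. Then $\lambda(\beta)\to\lambda(\alpha)$, so $\omega_\beta\to\omega_\alpha$ by \eqref{eq:state}. Thus $\omega_\alpha$ vanishes on the ideal $\ker\pi_y$, and so does its GNS representation $\pi_x$.
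\end{proof}

Algebras with finite spectrum were classified in terms of partially ordered sets by Behncke and Leptin \cite{BL74}. For our algebras the required statement is easily obtained from ordered K-theory.

\begin{prop}\label{prop:cone}
A class $\sum_xc_x[P_x]\in K_0(\bar B)$ is positive if and only if $c_x>0$ for every minimal element $x$ of its support.
\end{prop}

\begin{proof}[Proof of ``$\,\Rightarrow$'']
Let $x$ be minimal in the support. By \eqref{eq:supp}, the image of the class in $K_0(\pi_x(\bar B))$ is $c_x[\pi_x(P_x)]$. The algebra $\pi_x(\bar B)$ is AF, hence stably finite, and $\pi_x(P_x)\neq0$. So $c_x$ cannot be negative.

\smallskip\noindent\textit{Proof of ``$\,\Leftarrow$''.}
We use descending induction on the lowest level $k$ occurring in the support. A class satisfying the condition is a sum of classes
$$
\eta=[P_x]+\sum\nolimits_{y>x}c_y[P_y]\;,
$$
so it is enough to treat these, with $x$ of level $k$. The case $k=n$ is clear. Let $k<n$ and $P_x=P(\alpha)$. The projections $P(\alpha,b)$, $b\in\N$, are mutually orthogonal subprojections of $P_x$. Hence, for every $M$,
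$$
\eta\geq\eta':=\sum\nolimits_{b<M}[P(\alpha,b)]+\sum\nolimits_{y>x}c_y[P_y]\;.
$$
All the projections on the right lie in the ideal $J_{k+1}\cap\overline{\bar BP_x\bar B}$, whose spectrum is $\{y:y>x\}$ by \eqref{eq:supp}. Arguing as in Proposition~\ref{prop:AF}, its $K_0$-group has the basis $[P_y]$, $y>x$. So $\eta'$ is supported in $\{y:y>x\}$.

Each $y>x$ of level $k+1$ is the label of $(\alpha,b)$ for infinitely many $b$. So its coefficient in $\eta'$ is positive for large $M$. Every element greater than $x$ lies above such a $y$, as one sees by truncating an extension of $\alpha$. The inductive hypothesis now gives $\eta'\geq0$.
\end{proof}

\begin{thm}\label{thm:class}
Let $\ell=(\ell_0,\ldots,\ell_n)$ and $\ell'=(\ell'_0,\ldots,\ell'_{n'})$ be weight vectors, and let $0<q,q'<1$. The following are equivalent:
\begin{enumerate}
\item $C(\WP_q(\ell))$ and $C(\WP_{q'}(\ell'))$ are isomorphic;
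\item they are Morita equivalent;
\item $n=n'$ and $\nu_k=\nu'_k$ for all $k$.
\end{enumerate}
In particular, $C(\WP_q(\ell))\simeq C(\WP_q(1,\nu_1,\ldots,\nu_n))$.
\end{thm}

\begin{proof}
Clearly (1) implies (2). Assume (2). The primitive ideal spaces are homeomorphic, so $\Pi\simeq\Pi'$ as ordered sets by Lemma~\ref{le:spec}. Each element of level $k\geq1$ lies above one of level $k-1$, as one sees by truncation. So the level of $x$ is the length of the longest chain ending at $x$, and is preserved by isomorphisms. There are $\nu_k$ elements of level $k$, which proves (3).

Assume (3). We claim that $\Pi$ is order isomorphic to the set associated with the weight vector $(\nu_0,\ldots,\nu_n)$, where $\nu_0=1$. Level $k$ of $\Pi$ is the group $g_k\Z/\ell_k\Z$. By the Chinese remainder theorem, these groups and the congruences defining the order can be treated one prime $p$ at a time.

Let $v_k$ and $\mu_k=\min(v_0,\ldots,v_k)$ be the $p$-adic valuations of $\ell_k$ and $g_k$. Division by $p^{\mu_k}$ identifies the $p$-part $p^{\mu_k}\Z/p^{v_k}\Z$ of level $k$ with $\Z/p^{v_k-\mu_k}\Z$, the $p$-part of $\Z/\nu_k\Z$. For $k\leq j$ we must compare congruence modulo $p^{w}$ before division with congruence modulo $p^{w'}$ after it, where
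$$
w=\min_{k\leq i\leq j}v_i\;,\qquad w'=\min_{k\leq i\leq j}(v_i-\mu_i)\;.
$$
If $\mu_j=\mu_k$, then $w'=w-\mu_k$ and the two conditions correspond. If $\mu_j<\mu_k$, then $v_i=\mu_i=\mu_j$ for some $k<i\leq j$. So $w=\mu_j$ and $w'=0$, and both conditions are vacuous. This proves the claim.

Thus $\Pi\simeq\Pi'$. By Proposition~\ref{prop:cone}, the map $[P_x]\mapsto[P'_{x'}]$ induced by such an isomorphism $x\mapsto x'$ is an order isomorphism of the $K_0$-groups. It preserves $[1]=[P_{(0,0)}]$. Unital AF algebras are classified by their ordered $K_0$-group with order unit \cite{El76}, so (1) follows.
\end{proof}

\subsection{The coordinate algebras}
It is known that $q$ is an invariant of the coordinate algebras of quantum spheres \cite{Da24}, and of the coordinate $*$-algebras of quantized homogeneous spaces \cite{Yu24}. For $n=1$ our algebras are quantum generalized Weyl algebras, whose isomorphisms are studied in \cite{RS06}. We follow the familiar method of locating the \emph{normal} elements, that is, the non-zero $b\in B$ with $bB=Bb$.

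\begin{lemma}\label{le:normal}
The normal elements of $B$ are the non-zero multiples of monomials in $X_1,\ldots,X_n$.
\end{lemma}

\begin{proof}
Monomials are normal by \eqref{eq:comm}. Let $b$ be normal. As $B$ is a domain, $ba=\varphi(a)b$ defines an automorphism $\varphi$. Fix a total group order on $\Lambda$. Highest and lowest degrees are additive on products, so $\varphi$ preserves the $\Lambda$-grading.

If $b$ has a non-zero component of degree $m$, then $bX_i=\varphi(X_i)b$ gives $\varphi(X_i)=q^{-2\sigma_i(m)}X_i$. The map $(\sigma_1,\ldots,\sigma_n):\Lambda\to\Z^n$ is injective, with image of finite index. So $b=fz^m$ is homogeneous. For $v\in\Lambda$, the element $\varphi(z^v)$ generates the free $\CC$-module $\CC z^v$. Hence $\varphi(z^v)\doteq z^v$, that is, $bz^v\doteq z^vb$.

It follows that the polynomial $bz^{-m}\doteq fu_m$ commutes with $z^{-m}$ up to a scalar. So it is an eigenvector of the substitution $X_j\mapsto q^{2\sigma_j(m)}X_j$. Suppose $m\neq0$, and let $m_i$ be its first non-zero component. Then $i<n$, and $fu_m$ has a factor $X_i-cX_{i+1}$ with $c\neq0$. It is therefore divisible by $X_i-cq^{2jm_i}X_{i+1}$ for all $j\in\N$, which is impossible.

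Thus $b=f$, and $f$ is an eigenvector of $X_j\mapsto q^{2\sigma_j(v)}X_j$ for every $v\in\Lambda$. Distinct monomials give distinct characters of $\Lambda$, so $f$ is a multiple of a monomial.
\end{proof}

\begin{thm}\label{thm:rigid}
Let $0<q,q'<1$. The complex algebras $\A(\WP_q(\ell))$ and $\A(\WP_{q'}(\ell'))$ are isomorphic if and only if $n=n'$, $q=q'$, and $\ell'$ is proportional to $\ell$.
\end{thm}

\begin{proof}
Proportional weights give the same lattice $\Lambda$, hence the same algebra. Conversely, let $\psi:B\to B'$ be an isomorphism. By Lemma~\ref{le:normal}, the normal elements modulo scalars form the free commutative monoid on $X_1,\ldots,X_n$. So $n=n'$ and $\psi(X_i)\doteq X'_{\varpi(i)}$ for a permutation $\varpi$. We set $\varpi(0):=0$.

The spaces $\CC z^m$, $m\in\Lambda$, are the non-zero spaces of the form $\{b:X_ib=c_ibX_i\text{ for all }i\}$. So there is a bijection $m\mapsto m'$ from $\Lambda$ to $\Lambda'$ with
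\begin{equation}\label{eq:iso}
\psi(z^m)\doteq z^{m'}\;,\qquad q^{\sigma_i(m)}=(q')^{\sigma_{\varpi(i)}(m')}\quad(1\leq i\leq n).
\end{equation}
In particular $(-m)'=-m'$, and so $\psi(u_m)\doteq u'_{m'}$.

The prime factors of $u_m$ are $X_n$, with multiplicity $|m_n|$, and, for each $i<n$, exactly $|m_i|$ binomials $X_i-cX_{i+1}$ with $c\neq0$. Take $m$ with no zero component. Unique factorization shows that $\varpi$ maps consecutive indices to consecutive indices. As $\varpi(0)=0$, it is the identity. Counting factors now gives $|m'_i|=|m_i|$ for all $i$ and all $m\in\Lambda$.

For $i=1$ and $m_0\neq0$, \eqref{eq:iso} yields $q'=q^{\pm1}$, hence $q'=q$. Then \eqref{eq:iso} gives $m'_i=m_i$ for all $i<n$. For $m=\ell_ne_i-\ell_ie_n$ with $i<n$, we get $m'=\ell_ne_i\pm\ell_ie_n\in\Lambda'$. Since the weights are positive, this forces $\ell'_i/\ell'_n=\ell_i/\ell_n$.
\end{proof}

\section{Examples}\label{sec:ex}

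\begin{ex}
For $\ell_i=\prod_{j\neq i}p_j$ with pairwise coprime $p_j$, one has $\nu_k=p_0\cdots p_{k-1}$. So $N$ is the number of Fredholm modules found in \cite{DL15}, and the lower bound on the rank obtained there is sharp. Under the hypothesis of \cite{BS18}, $g_k=1$ for $k\geq1$, and we recover $N=1+\ell_1+\ldots+\ell_n$.
\end{ex}

\begin{ex}
The vector $(2,4,3)$ belongs to neither class. Here $(\nu_1,\nu_2)=(2,3)$, and a basis of K-homology is
$$
\FF_{0,0},\quad\FF_{1,0},\quad\FF_{1,2},\quad\FF_{2,0},\quad\FF_{2,1},\quad\FF_{2,2}\;.
$$
The $C^*$-algebra is isomorphic to that of $\WP_q(1,2,3)$, although the coordinate algebras are not isomorphic. It has the same K-groups as $C(\WP_q(1,3,2))$, but is not Morita equivalent to it.
\end{ex}

\begin{ex}
If $\ell_0=1$, then $M_\ell=R_\ell$, and Corollary~\ref{cor:lens} gives, for every $p$,
$$
K_0(C(L_q(p;\ell)))\simeq\Z[t]\Big/\Big(1-t^p,\;\prod\nolimits_i(1-t^{\ell_i})\Big)\;.
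$$
For $\ell=(1,1,l)$ and $p=kl$, this is the direct sum of $\Z^l$ and $\Z[x]/\big(x^2,\,k+l\binom k2x\big)$, in agreement with the computation in \cite{BS18}.
\end{ex}

By Theorem~\ref{thm:class}, $C(\WP_q(\ell))\simeq C(\CP^n_q)$ if and only if each weight divides the preceding one. This is quite different from the classical criterion of \cite{BFNR13}. The space $\WP(2,1,1)$ is not homeomorphic to $\CP^2$, yet $C(\WP_q(2,1,1))\simeq C(\CP^2_q)$. The space $\WP(1,2,2)$ is homeomorphic to $\CP^2$, yet the $K_0$-group of its quantization has rank five.

\begin{thebibliography}{BFNR13}

\bibitem[Ar16]{Ar16} F.~Arici, \emph{Gysin exact sequences for quantum weighted lens spaces}, arXiv:1610.00947.

\bibitem[AKL16]{AKL16} F.~Arici, J.~Kaad and G.~Landi, \emph{Pimsner algebras and Gysin sequences from principal circle actions}, J. Noncommut. Geom. 10 (2016), 29--64.

\bibitem[BFNR13]{BFNR13} A.~Bahri, M.~Franz, D.~Notbohm and N.~Ray, \emph{The classification of weighted projective spaces}, Fund. Math. 220 (2013), 217--226.

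\bibitem[BL74]{BL74} H.~Behncke and H.~Leptin, \emph{Classification of $C^*$-algebras with a finite dual}, J. Funct. Anal. 16 (1974), 241--257.

\bibitem[Br82]{Br82} L.G.~Brown, \emph{Extensions of AF algebras: the projection lifting problem}, Proc. Sympos. Pure Math. 38, Part 1, AMS, 1982.

\bibitem[BF12]{BF12} T.~Brzezi\'nski and S.A.~Fairfax, \emph{Quantum teardrops}, Commun. Math. Phys. 316 (2012), 151--170.

\bibitem[BF15]{BF15} T.~Brzezi\'nski and S.A.~Fairfax, \emph{Notes on quantum weighted projective spaces and multidimensional teardrops}, J. Geom. Phys. 93 (2015), 1--10.

\bibitem[BS18]{BS18} T.~Brzezi\'nski and W.~Szyma\'nski, \emph{The $C^*$-algebras of quantum lens and weighted projective spaces}, J. Noncommut. Geom. 12 (2018), 195--215.

\bibitem[Da24]{Da24} F.~D'Andrea, \emph{Isomorphisms of quantum spheres}, arXiv:2406.17288.

\bibitem[DL10]{DL10} F.~D'Andrea and G.~Landi, \emph{Bounded and unbounded Fredholm modules for quantum projective spaces}, J. K-Theory 6 (2010), 231--240.

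\bibitem[DL15]{DL15} F.~D'Andrea and G.~Landi, \emph{Quantum weighted projective and lens spaces}, Commun. Math. Phys. 340 (2015), 325--353; arXiv:1410.4508.

\bibitem[Do82]{Do82} I.~Dolgachev, \emph{Weighted projective varieties}, Lecture Notes in Math. 956, Springer, 1982, 34--71.

\bibitem[El76]{El76} G.A.~Elliott, \emph{On the classification of inductive limits of sequences of semisimple finite-dimensional algebras}, J. Algebra 38 (1976), 29--44.

\bibitem[HL04]{HL04} E.~Hawkins and G.~Landi, \emph{Fredholm modules for quantum Euclidean spheres}, J. Geom. Phys. 49 (2004), 272--293.

\bibitem[Pi97]{Pi97} M.~Pimsner, \emph{A class of $C^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\Z$}, Fields Inst. Commun. 12, AMS, 1997, 189--212.

\bibitem[RZ26]{RZ26} J.~Reimann and S.E.~Zegers, \emph{On split exact sequences and KK-equivalences of amplified graph $C^*$-algebras}, arXiv:2604.04597.

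\bibitem[RS06]{RS06} L.~Richard and A.~Solotar, \emph{Isomorphisms between quantum generalized Weyl algebras}, J. Algebra Appl. 5 (2006), 271--285.

\bibitem[RS87]{RS87} J.~Rosenberg and C.~Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor}, Duke Math. J. 55 (1987), 431--474.

\bibitem[VS91]{VS91} L.~Vaksman and Ya.~Soibelman, \emph{The algebra of functions on the quantum group $SU(n+1)$ and odd-dimensional quantum spheres}, Leningrad Math. J. 2 (1991), 1023--1042.

\bibitem[Yu24]{Yu24} R.~Yuncken, \emph{Algebraic isomorphisms of quantized homogeneous spaces}, arXiv:2409.06139.

\end{thebibliography}

\end{document}
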